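\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\diam}{diam}
\newcommand{\T}{\mathfrak T}
\newcommand{\hT}{\widehat{\mathfrak T}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\varepsilon}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{uq}{Question}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\begin{document}

\title{A test space for Erd\H{o}s space factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a space $\T$ such that an almost zero-dimensional $F_{\sigma\delta}$-space is an Erd\H{o}s space factor if and only if it contains no closed copy of $\T$. This also characterizes the factors in terms of Baire category, and shows that among almost zero-dimensional Borel spaces there are exactly two minimal non-factors. We then prove that the class of almost zero-dimensional $F_{\sigma\delta}$-spaces has a stable element, which answers a question of Lipham. The same is true at every higher Borel level.
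\end{abstract}

\maketitle

\section{Introduction}

Every space in this paper is separable and metrizable, and factors are assumed to be non-empty. Borel classes of spaces are meant in the absolute sense.

An intersection of clopen sets is called a \textbf{C-set}, and a space whose points have arbitrarily small C-set neighborhoods is called \textbf{almost zero-dimensional}. The standard example is the \textbf{Erd\H{o}s space} $\mathfrak E=\ell^2\cap\mathbb Q^\omega$ with the norm topology. Using irrational coordinates instead gives the \textbf{complete Erd\H{o}s space} $\mathfrak E_{\mathrm c}$. If $X\times Y\simeq\mathfrak E$ for some $Y$, then $X$ is an \textbf{Erd\H{o}s space factor}. Dijkstra and van Mill identified these spaces as follows.

\begin{up}[{\cite[Theorem 9.2]{erd}}]\label{dvm}
The Erd\H{o}s space factors are the spaces homeomorphic to non-empty closed subsets of $\mathfrak E$. In particular, they are almost zero-dimensional and $F_{\sigma\delta}$.
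\end{up}

A \textbf{Sierpi\'nski stratification} of $X$ is a family of closed sets $X_\alpha$, indexed by a tree over a countable alphabet, such that $X_\varnothing=X$, each $X_\alpha$ is the union of the sets indexed by the immediate successors of $\alpha$, and the sets along each infinite branch converge to a point of $X$. Lipham proved:

\begin{up}[{\cite[Theorem 1]{lip}}]\label{lip}
Among almost zero-dimensional spaces, the Erd\H{o}s space factors are exactly those with a Sierpi\'nski stratification whose members are C-sets.
\end{up}

He deduced that in a first category factor some neighborhood is covered by countably many nowhere dense C-sets \cite[Theorem 8]{lip}. With this necessary condition he found three almost zero-dimensional $F_{\sigma\delta}$-spaces which are not factors. A member $\mathfrak S$ of a class of spaces is \textbf{stable} if $\mathfrak S\times Y\simeq \mathfrak S$ for all non-empty $Y$ in the class. For instance, $\mathbb Q^\omega$ is stable for the zero-dimensional $F_{\sigma\delta}$-spaces \cite{vee}, and $\mathfrak E_{\mathrm c}^\omega$ is stable for the almost zero-dimensional complete spaces \cite{dij}. Lipham's examples rule out $\mathfrak E$ as an answer to the following question, which he left open.

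\begin{uq}[{\cite[Section 1]{lip}}]\label{que}
Does the class of almost zero-dimensional $F_{\sigma\delta}$-spaces have a stable element?
\end{uq}

Here we determine exactly what prevents an $F_{\sigma\delta}$-space from having the stratification in Proposition \ref{lip}. There is a single obstruction. We define a space $\T$ and prove that a non-empty space is an Erd\H{o}s space factor if and only if it is almost zero-dimensional, is $F_{\sigma\delta}$, and has no closed subspace homeomorphic to $\T$ (Theorem \ref{main}). So $\T$ plays the part that $\mathbb Q$ plays in Hurewicz's theorem on completeness \cite{hur}. Theorem \ref{main} also shows that a relative form of Lipham's category condition is both necessary and sufficient. His original condition is not sufficient, even when it is imposed on all closed subspaces (Remark \ref{rel}). For Borel spaces the $F_{\sigma\delta}$ hypothesis can be replaced with one more forbidden subspace (Corollary \ref{borel}).

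In the last section we show that a class of almost zero-dimensional spaces with some natural closure properties has a stable element as soon as it has a universal element for closed embeddings (Theorem \ref{stable}). This gives a positive answer to Question \ref{que} (Corollary \ref{classes}).

Several of our tools are borrowed. Representing spaces as graphs of semicontinuous functions, and building homeomorphisms which control those functions, is the method of \cite{erd}; see also \cite{hz}. We use Erd\H{o}s's argument from \cite{dims} twice. Passing to the kernel of a set with respect to a $\sigma$-ideal is standard in Hurewicz-type theorems, as in \cite{sol}. Games were applied to such theorems in \cite{lsr}, and to the complexity of zero-dimensionality in \cite{dsr}. Section \ref{secstable} adapts the Knaster--Reichbach extension technique \cite{kr} and the back-and-forth arguments for first category zero-dimensional spaces found in \cite{van,vee}.

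\section{Graded spaces}

A \textbf{graded space} is a zero-dimensional space $Z$ with a lower semicontinuous (lsc) function $\varphi:Z\to\mathbb R$, called the \textbf{height}. We call the given topology of $Z$ \textbf{weak}. The \textbf{strong} topology is that of the graph of $\varphi$. If $\rho$ is a metric for the weak topology, then
$$d(x,y)=\rho(x,y)+|\varphi(x)-\varphi(y)|$$
is a metric for the strong one. If $z_n\to z$ weakly, then
\begin{equation}\label{conv}
z_n\to z\text{ strongly}\iff\limsup\varphi(z_n)\le\varphi(z).
\end{equation}
The sets $U\cap\{\varphi\le t\}$, where $U\ni z$ is weakly clopen and $t>\varphi(z)$, form a strong neighborhood basis at $z$. They are weakly closed, hence C-sets, so the strong topology is almost zero-dimensional. If $Z$ is weakly compact then it is strongly complete, because the graph of an lsc function is a $G_\delta$-set.

Let $\psi=\sum\psi_i$ be a finite sum of lsc functions, or a uniformly convergent sum of non-negative ones. If $z_n\to z$ weakly, then
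\begin{equation}\label{sum}
\psi(z_n)\to\psi(z)\iff\psi_i(z_n)\to\psi_i(z)\text{ for every }i.
\end{equation}
For the forward implication, note that $\psi_i$ and $\psi-\psi_i$ are both lsc.

We need the following facts about an almost zero-dimensional space $X$. It embeds in $\mathfrak E_{\mathrm c}$, and it is homeomorphic to the graph of an lsc function $Z\to[0,1]$ with $Z$ zero-dimensional \cite[Lemma 4.11 and Theorem 4.15]{erd}. Also, a C-set in a C-set of $X$ is a C-set of $X$ \cite[Corollary 4.20]{erd}. Embedding $Z$ in $2^\omega$ and extending the function, we see that $X$ is a subspace of some
$$K=(2^\omega,d),\qquad\text{where }\varphi:2^\omega\to[0,1]\text{ is lsc}.$$
The space $K$ is complete and has the same Borel sets as $2^\omega$. Until Section \ref{secstable}, topological and metric terms refer to the strong topology and to $d$ unless we say otherwise.

\section{The test space}

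For a finite or infinite binary sequence $e$, put $\|e\|=\sum_n\gamma_ne(n)$ where $\gamma_n=\sqrt2/(n+2)$. No finite sum of this kind equals $1$. Let
$$E=\{e\in2^\omega:\|e\|\le1\}\quad\text{and}\quad S=\{e\in 2^\omega:\|e\|=1\}.$$
Then $E$ is weakly compact, and we grade it by $\|\cdot\|$. By \eqref{conv}, weak convergence in $E$ to a point of $S$ implies strong convergence. The next lemma is essentially due to Erd\H{o}s \cite{dims}.

\begin{ul}\label{erdos}
Every clopen $O\subset E$ which contains $0$ meets $S$.
\end{ul}

\begin{proof}
Let $e_0=0$. Given a finitely supported $e_k\in O$, change consecutive coordinates to $1$ one at a time, starting beyond $k$ and beyond the support of $e_k$. Since $\sum\gamma_n=\infty$, there is a first sequence $e'_{k+1}$ which is not in $O$. Let $e_{k+1}$ be the one before it. The $e_k$ increase, so they converge strongly to some $e\in O$. If $\|e\|<1$, then the $e'_k$ eventually lie in $E$ and also converge strongly to $e$. This is impossible because $O$ is open.
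\end{proof}

The test space is a tree of copies of $E$. Fix points $s_j\in S$, $j<\omega$, such that each non-empty open subset of $S$ contains $s_j$ for infinitely many even $j$ and infinitely many odd $j$.

Think of even numbers as left brackets and odd numbers as right brackets. Let $\Lambda$ be the tree of all $u\in\omega^{<\omega}$ in which no initial segment has more odd entries than even entries. A node of $\Lambda$ is \textbf{closing} if its last entry is odd. All other nodes, including $\varnothing$, are \textbf{opening}. A closing node $v$ \textbf{closes} the opening node $a\prec v$ if their last entries are matching brackets in $v$. No node closes $\varnothing$. Let
$$\hT=(\Lambda\times E)\cup[\Lambda],$$
where $[\Lambda]$ is the set of infinite branches. The \textbf{path} of a branch is its set of finite initial segments. The path of a node $u$, and of each point $(u,e)$, is $\{v:v\preceq u\}$. An opening node is \textbf{pending} at a node or point if it lies on the path and no node on the path closes it. Thus appending an even entry adds a pending node, and appending an odd entry removes the last one. Define
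$$\T=\{p\in\hT:\text{only finitely many nodes are pending at }p\}.$$

Let $N_u$ be the set of points of $\hT$ whose path contains $u$. For $u\in\Lambda$ and opening $a\in\Lambda$, put
$$\pi_u(p)=\begin{cases}e&\text{if }p=(u,e),\\ s_j&\text{if }p\in N_{u\cat j},\\ 0&\text{if }p\notin N_u,\end{cases}
\qquad\qquad h_a(p)=\sum_{v\text{ closes }a}\|\pi_v(p)\|.$$
The last sum has at most one non-zero term. The weak topology of $\hT$ is the coarsest in which all $N_u$ are clopen and all $\pi_u$ are continuous into the weak topology of $E$. The strong topology is obtained by also making all $\|\pi_u\|$ and $h_a$ continuous. By \eqref{sum}, it comes from grading $\hT$ by a weighted sum of these lsc functions. We give $\T$ the strong topology.

Note that $\hT$ is weakly compact. Indeed, given a sequence, suppose that some $N_u$ contains infinitely many terms while each $N_{u\cat j}$ contains only finitely many. Then a subsequence converges weakly to a point $(u,e)$. If there is no such $u$, then a subsequence converges weakly to a branch.

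For $v=u\cat j\in\Lambda$, let
$$R_v=\{p\in N_v:h_a(p)=0\text{ for all $a$ pending at }u\}.$$
Observe that $(v,0)\in R_v$. Inspecting the functions $\pi_u$ and $h_a$ shows:
\begin{enumerate}[label=(T\arabic*)]
\item $e\mapsto(u,e)$ is an embedding of $E$;
\item if $j_n\to\infty$, $s_{j_n}\to s\in S$ and $p_n\in R_{u\cat j_n}$, then $p_n\to(u,s)$;
\item $(\beta\res n,s_{\beta(n)})\to\beta$ for every $\beta\in[\Lambda]$.
\end{enumerate}

If $Y$ is closed in $X$, we say that a subset of $Y$ is \textbf{C-meager in $(X,Y)$} if it is covered by countably many C-sets of $X$ whose intersections with $Y$ are nowhere dense in $Y$. A space is \textbf{strongly $\sigma$-complete} if it is the union of countably many closed complete subspaces.

\begin{ut}\label{test}
The space $\T$ is almost zero-dimensional, strongly $\sigma$-complete and $F_{\sigma\delta}$. The subspace
$$Y=\T\setminus\big(\Lambda\times(E\setminus S)\big)$$
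is closed and first category in itself, and no non-empty open subset of $Y$ is C-meager in $(\T,Y)$.
\end{ut}

\begin{proof}
A point of $\hT$ is outside $\T$ exactly when it lies in infinitely many of the open sets $N_a\cap\{h_a<1\}$. So $\T$ is an $F_\sigma$-subset of a complete almost zero-dimensional space, which proves the first statement. Each set $\{u\}\times(E\setminus S)=N_u\cap\{\|\pi_u\|<1\}$ is open, so $Y$ is closed.

For an opening node $a$, let $Y_a$ be the set of points of $Y$ at which $a$ is pending. It is non-empty. It is clopen in $Y$, because $h_a$ takes only the values $0$ and $1$ on $Y$, and $Y_a=Y\cap N_a\cap\{h_a=0\}$. By (T3), $\Lambda\times S$ is dense in $Y$. Since $Y_{u\cat j}\subset R_{u\cat j}$ for even $j$, it follows from (T2) that every non-empty open subset of $Y$ contains some $Y_a$. Also $Y_a\supset Y_{a\cat 0}$. Hence the open sets $\bigcup\{Y_a:|a|\ge n\}$ are dense in $Y$. Their intersection is empty, so $Y$ is first category.

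Now fix an opening node $a$, and let $C_0,C_1,\ldots$ be C-sets of $\T$ with nowhere dense intersections with $Y$. We will find a point of $Y_a$ outside all of them. To do so we choose nodes $a=u_0\prec u_1\prec\cdots$, all with the same pending nodes.

Given $u_n$, put $b=u_n\cat0$. Choose $(w,s)\in Y_b\setminus C_n$ and a clopen $O\subset\T$ which contains $(w,s)$ and misses $C_n$. By (T2), $(w\cat j,0)\in O$ for some odd $j$. By (T1) and Lemma \ref{erdos}, $(w\cat j,s')\in O$ for some $s'\in S$. This step removed the last pending node. Repeat it until $b$ has been closed. We obtain a point of $O\cap(\{w'\}\times S)$, where $w'\succ u_n$ has the same pending nodes as $u_n$. By (T2) there is an even $j$ such that $v_n=w'\cat j$ satisfies $R_{v_n}\cap\T\subset O$. Put $u_{n+1}=v_n\cat1$.

The branch $\beta=\bigcup u_n$ has the same pending nodes as $a$. So $\beta\in Y_a$, and $\beta\in R_{v_n}$ for every $n$. Therefore $\beta\notin\bigcup C_n$.
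\end{proof}

\section{Joining a point to a closed set}

In this section $X$ is a subspace of $K$ and $B$ is closed in $X$. We write $\hull B$, or $\hull B_X$, for the smallest C-set of $X$ containing $B$. The goal is to show that if $X$ is Borel, then arbitrarily near each point of $\hull B\setminus B$ there begins a copy of $E$ which ends in $B$.

Put $B_{\le t}=B\cap\{\varphi\le t\}$, and for $x\in\hull B$ define
$$\nu(x)=\inf\{t:x\in\hull{B_{\le t}}\}.$$

\begin{ul}\label{ivp}
Let $x\in\hull B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(x,B)\le\nu(x)-\varphi(x)\le\diam\hull B$.
\item If $\varphi(x)<r<\nu(x)$ and $\eps>0$, then every weak neighborhood $U$ of $x$ contains a point $y\in\hull B$ with $\varphi(y)=r$ and $|\nu(y)-\nu(x)|<\eps$.
\end{enumerate}
\end{ul}

\begin{proof}
(a) If $t>\nu(x)$, then $x$ is a weak limit of points of $B_{\le t}$. Since $\varphi$ is lsc, this gives $d(x,B)\le t-\varphi(x)$. The second inequality holds because $\nu(x)\le\sup\varphi(B)$.

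(b) Choose $r<t_0<\nu(x)<t_1$ with $t_1-t_0<\eps$. There is a clopen subset $O$ of $X$ with $x\in O\subset U\setminus B_{\le t_0}$. On the C-set $M=O\cap\hull{B_{\le t_1}}$ we have $t_0\le\nu\le t_1$. Suppose that $\varphi$ omits the value $r$ on $M$. Then $M\cap\{\varphi>r\}$ is clopen in $M$, so it is a C-set of $X$. Its union with $X\setminus O$ is a C-set which contains $B_{\le t_1}$ but not $x$. This contradicts $\nu(x)<t_1$.
\end{proof}

We would like to iterate Lemma \ref{ivp}(b), but the resulting limits may fall outside $X$. The next lemma removes this difficulty.

\begin{ul}\label{game}
Suppose that $X$ is Borel, $x\in\hull B$, and $U$ is a weakly clopen neighborhood of $x$. Then there are a weakly compact $P\subset X\cap U$ and a point $x'\in\hull{B\cap P}_P$ with $\varphi(x')\le\varphi(x)$.
\end{ul}

\begin{proof}
Let $\varphi_n(y)=\min\{\varphi(z):z\in 2^\omega,\ z\res n=y\res n\}$, so that $\varphi_n$ increases to $\varphi$. A \textbf{barrier} is a non-decreasing sequence $b=(b_n)$ in $[\varphi(x),2]$ such that each $b_n-\varphi(x)$ is an integer multiple of $2^{-n}$. The barriers form a compact subset of a product of finite sets. Write $|b|=\sup b_n$.

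Consider the game in whose $n$-th round Player I plays the term $b_n$ of a barrier, and then Player II plays $y(n)\in\{0,1\}$. Player II wins if
$$y\in X\cap U,\qquad\varphi_n(y)\le b_n\text{ for all }n,\qquad\text{and}\qquad\big(\varphi(y)=|b|\text{ or }y\in B\big).$$
This is a Borel game, so one of the players has a winning strategy \cite{mar}.

Suppose that Player I has one, and let $b(y)$ be its response to $y$. The term $b_n(y)$ depends only on $y\res n$. Hence
$$O=\{y\in X\cap U:\varphi_n(y)\le b_n(y)\text{ for all }n\}$$
is closed in $X$, and it contains $x$. Let $y\in O$. Since Player II loses, $y\notin B$ and $\varphi(y)<b_n(y)$ for some $n$. Every $z\in X\cap U$ with $z\res n=y\res n$ and $\varphi(z)<b_n(y)$ belongs to $O$. So $O$ is clopen and misses $B$, contrary to $x\in\hull B$.

Thus Player II has a winning strategy. It gives a weakly continuous map $g$ from the barriers into $X\cap U$ such that $\varphi(g(b))\le|b|$, with equality unless $g(b)\in B$. Let $P$ be the range of $g$, and let $x'=g(b^0)$, where $b^0$ is constantly $\varphi(x)$. Suppose that some clopen subset $O$ of $P$ contains $x'$ and misses $B$.

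We choose eventually constant barriers $b^k$ with $g(b^k)\in O$, and integers $n_0<n_1<\cdots$. Given $b^k$, we have $\varphi(g(b^k))=|b^k|$. Take $n_k$ so large that $b^k$ is constant from index $n_k$ on, and
$$\varphi(g(b))>|b^k|-2^{-k}\quad\text{whenever }b\res n_k=b^k\res n_k.$$
Repeatedly add $2^{-n_k}$ to all terms of $b^k$ with index at least $n_k$. Once the supremum exceeds $1$, the image under $g$ lies in $B$. So there are consecutive barriers $b^{k+1}$ and $c^{k+1}$ in this process with $g(b^{k+1})\in O$ and $g(c^{k+1})\notin O$.

The sequences $(b^k)$ and $(c^k)$ converge to the same barrier $b$, and $|b^k|$ and $|c^k|$ have the same limit $t$. The choice of the $n_k$ gives $\varphi(g(b))\ge t$. By \eqref{conv}, both $g(b^k)$ and $g(c^k)$ converge strongly to $g(b)$. This is impossible because $O$ is clopen in $P$.
\end{proof}

\begin{ul}\label{cone}
Suppose that $X$ is Borel, $x\in\hull B\setminus B$, $U$ is a weak neighborhood of $x$, and $\eps>0$. Then there is a map $f:E\to\hull B\cap U$ which is an embedding for both the weak and the strong topologies, such that $f(S)\subset B$, $d(f(0),x)<\eps$, and
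$$\tfrac14d(x,B)\,\|e\|\le\varphi(f(e))-\varphi(f(0))\le2\diam\hull B\,\|e\|\qquad(e\in E).$$
\end{ul}

\begin{proof}
Shrink $U$ to a weakly clopen neighborhood of $x$ in which every point of height at most $\varphi(x)$ is at distance less than $\min\{\eps,d(x,B)/2\}$ from $x$. Take $P$ and $x'$ from Lemma \ref{game}. Let $L=\hull{B\cap P}_P\subset\hull B_X$, and let $\nu$ now be computed for $B\cap P$ in $P$. By Lemma \ref{ivp}(a), the number $c=\nu(x')-\varphi(x')$ satisfies $d(x,B)/2\le c\le\diam\hull B$.

For each $\sigma\in2^{<\omega}$ with $\|\sigma\|<1$, we choose $y_\sigma\in L$ and a weakly clopen $U_\sigma\ni y_\sigma$ so that
$$\lambda_\sigma:=\frac{\nu(y_\sigma)-\varphi(y_\sigma)}{1-\|\sigma\|}\in(c/2,2c).$$
Start with $y_\varnothing=x'$ and $U_\varnothing=U$. If $|\sigma|=n$, put $y_{\sigma\cat0}=y_\sigma$. If $\|\sigma\cat1\|<1$, use Lemma \ref{ivp}(b) to choose $y_{\sigma\cat1}\in L\cap U_\sigma$ of height $\varphi(y_\sigma)+\lambda_\sigma\gamma_n$. By taking $\nu(y_{\sigma\cat1})$ close to $\nu(y_\sigma)$, we can make $\lambda_{\sigma\cat1}$ as close to $\lambda_\sigma$ as we wish. Then choose disjoint sets $U_{\sigma\cat i}\subset U_\sigma$ of $\rho$-diameter at most $2^{-n}$, with $\varphi>\varphi(y_{\sigma\cat i})-2^{-n}$ on $U_{\sigma\cat i}$.

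Let $f(e)$ be the point of $\bigcap_nU_{e\res n}$. Then $f$ is a weak embedding of $E$ into $P$ with $f(0)=x'$. By \eqref{conv}, $y_{e\res n}\to f(e)$ strongly. So $f(e)\in L$ and
$$\varphi(f(e))=\varphi(x')+\sum_n\lambda_{e\res n}\gamma_ne(n).$$
This gives the stated inequalities. It also shows that $\varphi\circ f-\frac c2\|\cdot\|$ and $2c\|\cdot\|-\varphi\circ f$ are weakly lsc, so $f$ is a strong embedding by \eqref{sum}. Finally, if $e\in S$ then Lemma \ref{ivp}(a) gives $d(y_{e\res n},B)\le2c(1-\|e\res n\|)\to0$. Hence $f(e)\in B$.
\end{proof}

\section{The characterization}

Until the end of the proof of Theorem \ref{embed}, let $X\subset K$ be a non-empty $F_{\sigma\delta}$-space which is not an Erd\H{o}s space factor. Closures are taken in $K$.

Call a subset of $K$ \textbf{removable} if it misses $\bigcap_n\bigcup_i\overline{C^n_i}$ for some sequence of covers $\{C^n_i:i<\omega\}$ of $X$ by C-sets of $X$. The removable sets form a $\sigma$-ideal.

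The set $K\setminus X$ is not removable. Otherwise we could refine the covers so that $C^n_i$ has diameter at most $2^{-n}$ in a complete metric for $K$. The non-empty sets $X_\alpha=X\cap\bigcap_{n<|\alpha|}C^n_{\alpha(n)}$ would then form a Sierpi\'nski stratification of $X$, contrary to Proposition \ref{lip}.

We can therefore write $K\setminus X$ as the union of $G_\delta$-sets $H_0\subset H_1\subset\cdots$ such that $H:=H_0$ is not removable. Write $K\setminus H$ as the union of closed sets $F_0\subset F_1\subset\cdots$.

A C-set $C$ of $X$ is \textbf{small} if $\overline C\cap H$ is removable. For example, weakly compact subsets of $X$ are small. A subset of $X$ is \textbf{large} if it cannot be covered by countably many small C-sets. A \textbf{target} is a non-empty closed subset $B$ of $X$ such that $\overline B\cap H=\varnothing$ and every non-empty relatively open subset of $B$ is large.

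\begin{ul}\label{target}
Let $n<\omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every C-set which is not small is large. In particular, $X$ is large.
\item Every large closed subset of $X$ contains a target whose closure misses $H_n$.
\item For every target $B$ there is a target $B'\subset\hull B$ with $d(\hull{B'},B\cup F_n)>0$. In particular, $\hull B\ne B$.
\end{enumerate}
\end{ul}

\begin{proof}
(a) Suppose that a C-set $L$ is covered by small C-sets $L_i$. Cover $X\setminus L$ by countably many C-sets whose closures miss $\overline L$. Together with the $L_i$, they show that $\overline L\setminus\bigcup\overline{L_i}$ is removable. Hence $L$ is small. Since $H\setminus\overline X$ is removable, $X$ is not small.

(b) Countably many closed subsets of $K$ which miss $H_n$ cover $X$. One of them meets the given set in a large set $A$. Delete from $A$ all its relatively open subsets which are not large. By the Lindel\"of property the deleted set is not large, and what remains is a target.

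(c) The C-set $L=\hull B$ is not small. The closed set $\overline B\cup F_n$ misses $H$, so $H$ is covered by the interiors of countably many weakly closed sets $Q$ at positive distance from $B\cup F_n$. For one of them, $\overline L\cap H\cap\operatorname{int}Q$ is not removable. This set is contained in $\overline{L\cap Q}$. Thus the C-set $L\cap Q$ is large by (a), and it contains a target by (b).
\end{proof}

\begin{ut}\label{embed}
The space $X$ contains a C-set homeomorphic to $\T$.
\end{ut}

\begin{proof}
Fix numbers $\eps_u>0$ with $\sum_{u\in\Lambda}\eps_u<\infty$. For each $u\in\Lambda$ we will choose a target $B_u$, a weakly clopen $W_u\subset2^\omega$, and a map $f_u:E\to W_u\cap X$ which is an embedding for both topologies and satisfies $f_u(S)\subset B_u$. We write
$$P_u=f_u(E)\quad\text{and}\quad g_u=\varphi\circ f_u-\varphi(f_u(0)).$$
Each $f_u$ will come from Lemma \ref{cone}, so $g_u\ge0$. For each opening $a\ne\varnothing$ we also choose a number $\delta_a>0$ and a second target $A_a$, which is kept until $a$ is closed. For $v=u\cat j\in\Lambda$ we require:
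\begin{enumerate}[label=(\roman*)]
\item $W_v\subset W_u\setminus P_u$, and $W_v$ misses $W_{u\cat i}$ for $i<j$;
\item $d(f_v(0),f_u(s_j))<\eps_v$, the $\rho$-diameter of $W_v$ is less than $\eps_v$, and $\varphi>\varphi(f_v(0))-\eps_v$ on $W_v$;
\item if $v$ is opening, then $A_v\subset B_u$, $B_v\subset\hull{A_v}$, $\diam\hull{A_v}\le\eps_v$, $g_v\le2\eps_v$,
$$\overline{A_v}\cap H_{|v|}=\varnothing,\quad\text{and}\quad d(\hull{B_v},A_v\cup F_{|v|})>4\delta_v;$$
\item if $v$ closes $a$, then $B_v=A_a$ and $\delta_a\|e\|\le g_v(e)\le2\eps_a\|e\|$ for all $e\in E$.
\end{enumerate}
These conditions imply, by induction on $|u|$, that
\begin{equation}\label{pend}
B_u\subset\hull{B_a}\quad\text{whenever $a$ is pending at }u.
\end{equation}
Indeed, let $u\ne a$, and write $u^-$ for the immediate predecessor of $u$. If $u$ is opening, then $a$ is pending at $u^-$ and $B_u\subset\hull{B_{u^-}}$. If $u$ closes $b$, then $a$ is pending at $b^-$ and $B_u=A_b\subset B_{b^-}$.

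\smallskip
\emph{The construction.} Let $B_\varnothing$ be any target and $W_\varnothing=2^\omega$. Lemmas \ref{target}(c) and \ref{cone} provide $f_\varnothing$. Suppose that the choices have been made along the path of $u$ and at the nodes $u\cat i\in\Lambda$ with $i<j$. Let $v=u\cat j\in\Lambda$ and $z=f_u(s_j)$. Removing the earlier sets $W_{u\cat i}$ from $W_u$ leaves a weakly clopen neighborhood $V$ of $z$. We will define $B_v$ and find a point $x\in\hull{B_v}\setminus B_v$ in the open set
$$G=\{y\in V\setminus P_u:d(y,z)<\eps_v\}.$$

Suppose that $v$ is opening. Since $z$ lies in the target $B_u$ and $P_u$ is small, $B_u$ meets $G$. Let $Q\subset G$ be a weakly closed strong neighborhood of a point of $B_u$, with $\diam Q\le\eps_v$. Lemma \ref{target}(b) gives $A_v\subset B_u\cap Q$, and then $\hull{A_v}\subset Q$. Lemma \ref{target}(c) gives $B_v$ and $\delta_v$, and also a point $x\in\hull{B_v}\setminus B_v$.

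Suppose that $v$ closes $a$, and put $B_v=A_a$. By \eqref{pend} and (iii), we have $z\in\hull{A_a}$ and $d(z,A_a)>4\delta_a$. Fix $r$ with
$$0<r-\varphi(z)<\min\{\eps_v,\ d(z,A_a)-4\delta_a\}.$$
By Lemma \ref{ivp} there are points $x_n\in\hull{A_a}$ of height $r$ which converge weakly to $z$. Since $s_j\in S$, weak convergence to $z$ within $P_u$ implies strong convergence. So $x_n\in P_u$ for only finitely many $n$. For large $n$ the point $x=x_n$ lies in $G$ and satisfies $d(x,B_v)>4\delta_a$.

In both cases, take a weakly clopen $W_v\subset V\setminus P_u$ containing $x$, of $\rho$-diameter less than $\eps_v$, on which $\varphi>\varphi(x)-\eps_v/2$. Apply Lemma \ref{cone} to $B_v$, $x$ and $W_v$, with $f_v(0)$ sufficiently close to $x$. Then (i)--(iv) hold.

\smallskip
\emph{The embedding.} Define $\Phi:\hT\to K$ by letting $\Phi(u,e)=f_u(e)$, and letting $\Phi(\beta)$ be the point of $\bigcap_nW_{\beta\res n}$ for $\beta\in[\Lambda]$. By (i), $\Phi$ is one-to-one. It is weakly continuous at branches because $\Phi(N_u)\subset W_u$. It is weakly continuous at $(u,e)$ because
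$$\rho\big(\Phi(p),f_u(\pi_u(p))\big)<2\eps_{u\cat j}\quad\text{for }p\in N_{u\cat j}.$$
By compactness, $\Phi$ is a weak embedding.

If $\beta$ is a branch, then $f_{\beta\res n}(0)\to\Phi(\beta)$ strongly by (ii) and \eqref{conv}. Using (ii) again,
\begin{equation}\label{limit}
f_{\beta\res n}(s_{\beta(n)})\to\Phi(\beta)\text{ strongly, and }f_{\beta\res n}(s_{\beta(n)})\in B_{\beta\res n}.
\end{equation}
Put $\eta_\varnothing=\varphi(f_\varnothing(0))$, and $\eta_v=\varphi(f_v(0))-\varphi(f_u(s_j))$ for $v=u\cat j$. For opening $a$, let $\psi_a=\sum_{v\text{ closes }a}g_v\circ\pi_v$. Summing the changes of height along a path, and using \eqref{limit} for infinite paths, we obtain
$$\varphi\circ\Phi=\sum_{u\in\Lambda}\eta_u\mathbf 1_{N_u}+\sum_{a\text{ opening}}(g_a\circ\pi_a+\psi_a).$$
Both series converge uniformly by (ii)--(iv). The first is weakly continuous, and the functions $g_a\circ\pi_a$ and $\psi_a$ are non-negative and weakly lsc.

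Let $p_n\to p$ weakly. By \eqref{sum}, $\Phi(p_n)\to\Phi(p)$ strongly if and only if
$$g_a(\pi_a(p_n))\to g_a(\pi_a(p))\quad\text{and}\quad\psi_a(p_n)\to\psi_a(p)$$
for every opening $a$. The first condition says that $\pi_a(p_n)\to\pi_a(p)$ strongly. We claim that the second says that $h_a(p_n)\to h_a(p)$. This is trivial for $a=\varnothing$. If $p\in N_v$ for some $v$ which closes $a$, then eventually $p_n\in N_v$, and both conditions say that $\pi_v(p_n)\to\pi_v(p)$ strongly. Otherwise $\psi_a(p)=h_a(p)=0$, and the claim follows from
$$\delta_ah_a\le\psi_a\le2\eps_ah_a.$$
Moreover, $h_a(p_n)\to h_a(p)$ implies $\|\pi_v(p_n)\|\to\|\pi_v(p)\|$ for every $v$ which closes $a$, because $\|\pi_v\|=h_a\mathbf 1_{N_v}$. So $\Phi(p_n)\to\Phi(p)$ strongly if and only if $p_n\to p$ strongly. Thus $\Phi$ is a strong embedding.

\smallskip
\emph{The image.} We show that $\Phi^{-1}(X)=\T$. Only branches $\beta$ need attention. If $a\ne\varnothing$ is pending at $\beta$, then $\Phi(\beta)\in\overline{\hull{B_a}}$ by \eqref{pend} and \eqref{limit}, so $\Phi(\beta)\notin F_{|a|}$. Hence $\Phi(\beta)\in H\subset K\setminus X$ when $\beta\notin\T$.

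If $\beta\in\T$, let $u_0$ be its last pending node. Along $\beta$ there are nodes $u_0\prec a_0\prec u_1\prec a_1\prec\cdots$ such that $a_i$ is an opening immediate successor of $u_i$, and $u_{i+1}$ closes $a_i$. Then $B_{u_{i+1}}=A_{a_i}\subset B_{u_i}$. By \eqref{limit}, $\Phi(\beta)$ lies in every $\overline{A_{a_i}}$. So it lies in no $H_{|a_i|}$, which means $\Phi(\beta)\in X$.

Therefore $\Phi(\T)$ is the intersection of $X$ with the weakly compact set $\Phi(\hT)$, and it is a C-set of $X$.
\end{proof}

We can now prove the main result.

\begin{ut}\label{main}
For a non-empty almost zero-dimensional $F_{\sigma\delta}$-space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is an Erd\H{o}s space factor;
\item every non-empty closed $Y\subset X$ which is first category in itself has a non-empty relatively open subset which is C-meager in $(X,Y)$;
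\item no closed subspace of $X$ is homeomorphic to $\T$;
\item no C-set of $X$ is homeomorphic to $\T$.
\end{enumerate}
\end{ut}

\begin{proof}
Theorem \ref{test} gives (b)$\Rightarrow$(c), because a C-set of $X$ meets each subspace in a C-set of that subspace. The implication (c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(a) is Theorem \ref{embed}.

For (a)$\Rightarrow$(b) we relativize the proof of \cite[Theorem 8]{lip}. Let $(X_\alpha)$ be a Sierpi\'nski stratification of $X$ by C-sets. Suppose that (b) fails for $Y=\bigcup Y_n$, where each $Y_n$ is closed and nowhere dense in $Y$. Start with $\alpha_0=\varnothing$ and $U_0=Y$. Given a non-empty open subset $U_n$ of $Y$ contained in $X_{\alpha_n}$, take a C-set neighborhood $D$ in $X$ of a point of $Y$ such that $D\cap Y\subset U_n\setminus Y_n$. The set $D\cap Y$ is not C-meager in $(X,Y)$. So for some immediate successor $\alpha_{n+1}$ of $\alpha_n$, the interior $U_{n+1}$ of $D\cap X_{\alpha_{n+1}}\cap Y$ in $Y$ is non-empty. The sets $X_{\alpha_n}$ converge to a point of $X$, and this point is in the closure of every $U_n$. It therefore belongs to $Y\setminus\bigcup Y_n$, a contradiction.
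\end{proof}

In particular, each of the three examples in \cite{lip} contains $\T$ as a C-set. One of these is the set of escaping endpoints of $\exp(z)-1$.

For Borel spaces we need a second test space. Fix a set $\mathfrak N\subset2^\omega$ which is $G_{\delta\sigma}$ but not $F_{\sigma\delta}$. Louveau and Saint Raymond proved that if a Borel subset $X$ of a Polish space $K$ is not $F_{\sigma\delta}$, then there is an embedding $f:2^\omega\to K$ with $f^{-1}(X)=\mathfrak N$; see \cite{lsr} or \cite[Section 28.E]{kec}.

\begin{uc}\label{borel}
A non-empty almost zero-dimensional Borel space is an Erd\H{o}s space factor if and only if it contains no closed copy of $\T$ and no closed copy of $\mathfrak N$. Neither test space can be omitted.
\end{uc}

\begin{proof}
The equivalence follows from Proposition \ref{dvm}, Theorem \ref{main} and the result just quoted. By Lemma \ref{erdos}, $\T$ is not zero-dimensional, so it does not embed in $\mathfrak N$. Since $\T$ is $F_{\sigma\delta}$, it contains no closed copy of $\mathfrak N$.
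\end{proof}

\begin{ur}\label{rel}
In Theorem \ref{main}(b) the C-sets must be taken in $X$ rather than in $Y$. The subspace $Y$ of Theorem \ref{test} is zero-dimensional, since on $Y$ the maps $\pi_u$ and $h_a$ take values in $S\cup\{0\}$ and $\{0,1\}$. Its complement in $\T$ is open and complete. So every closed first category subspace of $\T$ lies in $Y$, and is a countable union of its own nowhere dense C-sets. Yet $\T$ is not a factor.
\end{ur}

\begin{ur}
Corollary \ref{borel} needs some definability assumption. A Bernstein subset of $2^\omega$ is not a factor, but it contains no Cantor set and hence neither test space.
\end{ur}

\section{Stable spaces exist}\label{secstable}

In this section, topological terms applied to graded spaces refer to the \emph{weak} topology unless we say otherwise. An \textbf{isomorphism} of graded spaces is a homeomorphism which preserves height. It is also a homeomorphism of the strong topologies. A finite product is graded by the sum of the heights. By \eqref{sum}, its strong topology is the product of the strong topologies.

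Let $\mu(A)$ denote the infimum of the heights in $A$. A closed set $A\subset Z$ is \textbf{thin} if every neighborhood of each $z\in A$ contains a point of $Z\setminus A$ which is strictly lower than $z$. Closed subsets of thin sets are thin. If $A$ is thin and $U$ is open, then $\mu(U\setminus A)=\mu(U)$.

Let $\mathcal A$ be a class of graded spaces which contains all one-point graded spaces and is closed under isomorphisms and closed subspaces. We call $Z$ \textbf{$\mathcal A$-absorbing} if:
\begin{enumerate}[label=(A\arabic*)]
\item $\mu(Z)=0$, and $Z$ is a countable union of thin sets which belong to $\mathcal A$;
\item whenever $U\subset Z$ is non-empty and clopen, $A\in\mathcal A$, and $\mu(A)>\mu(U)$, some thin subset of $U$ is isomorphic to $A$.
\end{enumerate}
By (A1), the infimum $\mu(U)$ is not attained on any non-empty open set $U$. Consequently, if $U$ is clopen then a sequence in $U$ whose heights tend to $\mu(U)$ has no cluster point.

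\begin{ul}\label{split}
Let $U$ be a non-empty clopen subset of an $\mathcal A$-absorbing space.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U$ has a clopen partition $\{U_k:k<\omega\}$ with $\mu(U_k)=\mu(U)$ for all $k$.
\item For each real $t\ge\mu(U)$ there is a clopen $V\subset U$ with $\mu(V)=t$.
\item If all heights in $A\in\mathcal A$ exceed $\mu(U)$, then some thin subset of $U$ is isomorphic to $A$.
\end{enumerate}
\end{ul}

\begin{proof}
For (a), take distinct points of $U$ whose heights tend to $\mu(U)$. They form a closed discrete set, so there is a clopen partition of $U$ with one of them in each cell. Group the cells into infinitely many infinite families.

For (b), use (A2) to find a point of height $t+2^{-k}$ in $U_k$. Take a clopen neighborhood of it in $U_k$ on which all heights exceed $t$, and let $V$ be the union of these neighborhoods.

For (c), partition $A$ into countably many clopen sets $A_k$ with $\mu(A_k)>\mu(U)$, and apply (A2) to $A_k$ and $U_k$.
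\end{proof}

The next lemma is a version of the Knaster--Reichbach technique in which corresponding pieces have the same infimum.

\begin{ul}\label{kr}
Let $U$ and $U'$ be clopen subsets of $\mathcal A$-absorbing spaces with $\mu(U)=\mu(U')$. Let $h:A\to A'$ be an isomorphism between non-empty thin subsets of $U$ and $U'$. Then $U\setminus A$ and $U'\setminus A'$ can be partitioned into non-empty clopen subsets of $U$ and $U'$, matched by a bijection $V\mapsto V'$ with $\mu(V)=\mu(V')$, so that the following holds. Every bijection $U\to U'$ which extends $h$ and maps each $V$ onto $V'$ is continuous at the points of $A$, and its inverse is continuous at the points of $A'$.
\end{ul}

\begin{proof}
Fix compatible metrics. We first choose a tree $\Theta\subset\omega^{<\omega}$ and clopen sets $Q_\sigma$ and $Q'_\sigma$ for $\sigma\in\Theta$, with
$$Q_\varnothing=U,\qquad Q'_\varnothing=U',\qquad h(A\cap Q_\sigma)=A'\cap Q'_\sigma\ne\varnothing.$$
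The sets $Q_{\sigma\cat i}$ are to form a discrete family of subsets of $Q_\sigma$, of diameter at most $2^{-|\sigma|}$, which covers $A\cap Q_\sigma$. The clopen remainder $D_\sigma=Q_\sigma\setminus\bigcup_iQ_{\sigma\cat i}$ is to satisfy $\mu(D_\sigma)=\mu(Q_\sigma)$. We require the same of the primed sets.

To achieve this, fix a closed discrete subset of $Q_\sigma\setminus A$ with infimum $\mu(Q_\sigma)$, and a similar subset of $Q'_\sigma\setminus A'$. Partition $A\cap Q_\sigma$ into relatively clopen sets which, together with their images under $h$, have sufficiently small diameter. Expand these sets and their images to discrete clopen families which miss the two discrete sets. Since $A$ and $A'$ are closed, the $D_\sigma$ partition $U\setminus A$ and the $D'_\sigma$ partition $U'\setminus A'$.

Use Lemma \ref{split}(a) to split each $D_\tau$ and each $D'_\tau$ into clopen cells with unchanged infimum, one cell for each $\sigma\in\Theta$ and one spare cell. For $\sigma\in\Theta$, let $\sigma^\flat$ be the longest $\tau\preceq\sigma$ with $\mu(Q'_\tau)\le\mu(Q_\sigma)$. It exists because $\mu(U')=\mu(U)$. By Lemma \ref{split}(b), the $\sigma$-th cell of $D'_{\sigma^\flat}$ contains a clopen set $G'_\sigma$ with $\mu(G'_\sigma)=\mu(Q_\sigma)$. Interchanging the two sides, we get $\sigma^\sharp\preceq\sigma$ and a clopen set $G_\sigma$ in the $\sigma$-th cell of $D_{\sigma^\sharp}$ with $\mu(G_\sigma)=\mu(Q'_\sigma)$. Now match
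$$D_\sigma\setminus\bigcup_\kappa G_\kappa\ \longmapsto\ G'_\sigma,\qquad\qquad G_\sigma\ \longmapsto\ D'_\sigma\setminus\bigcup_\kappa G'_\kappa.$$
These sets are clopen and form the required partitions. The spare cells ensure that matched pieces have equal infima.

Let $z\in A\cap Q_\tau$. The common height of $z$ and $h(z)$ exceeds $\mu(Q'_\tau)$. By lower semicontinuity there is $\theta\succeq\tau$ with $z\in Q_\theta$ and $\mu(Q_\theta)\ge\mu(Q'_\tau)$. A piece $V$ which meets $Q_\theta$ lies in some $D_\sigma$ with $\sigma\succeq\theta$. If $V$ is of the first kind, then $V'\subset D'_{\sigma^\flat}$ and $\sigma^\flat\succeq\tau$. If $V=G_\kappa$, then $V'\subset D'_\kappa$ and $\kappa\succeq\kappa^\sharp=\sigma$. In both cases $V'\subset Q'_\tau$. So any bijection as in the statement maps $Q_\theta$ into $Q'_\tau$. This proves continuity at $z$, and the argument for the inverse is symmetric.
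\end{proof}

\begin{ul}\label{unique}
Any two $\mathcal A$-absorbing spaces are isomorphic.
\end{ul}

\begin{proof}
Write $Z=\bigcup A_n$ and $Z'=\bigcup A'_n$ as in (A1). We build a bijection in stages. At each stage, the points not yet used are partitioned into pairs $(U,U')$ of clopen sets with $\mu(U)=\mu(U')$. We start with the single pair $(Z,Z')$.

At stage $2n$, consider each current pair $(U,U')$ for which $A=A_n\cap U$ is non-empty. All heights in $A$ exceed $\mu(U')$, so Lemma \ref{split}(c) gives an isomorphism of $A$ onto a thin subset of $U'$. Add it to the map, and replace $(U,U')$ with the pairs from Lemma \ref{kr}. At stage $2n+1$, do the same with $A'_n$ in the other direction.

The result is a height-preserving bijection $Z\to Z'$ which maps $U$ onto $U'$ for every pair that occurs. Each point is used at some stage, so the bijection and its inverse are continuous by Lemma \ref{kr}.
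\end{proof}

\begin{ut}\label{stable}
Let $\mathcal K$ be a class of almost zero-dimensional spaces which contains $2^\omega$ and is closed under homeomorphisms, closed subspaces and finite products. Suppose that $\mathcal K$ contains every almost zero-dimensional space which is a countable union of C-sets belonging to $\mathcal K$. Then $\mathcal K$ has a stable element if and only if some member of $\mathcal K$ contains a closed copy of every member.
\end{ut}

\begin{proof}
A stable element clearly contains a closed copy of every member. Conversely, let $Z_0$ be a graded space with heights in $[0,1]$ which, in its strong topology, is such a universal member. Grade $J=\omega\times2^\omega\times2^\omega$ by a continuous map onto $\mathbb R$ which does not depend on the last coordinate, and put $Z_1=J\times Z_0$.

Let $\mathcal A$ consist of the graded spaces which are isomorphic to strongly closed subsets of the powers $Z_1^n$, $n\ge1$. In their strong topologies they all belong to $\mathcal K$. The class $\mathcal A$ is closed under finite products and strongly closed subspaces, and it contains the Cantor set with any constant height. So it contains all one-point graded spaces, and it is closed under adding a constant to the height.

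Give $2^\omega$ height $0$. For each $n\ge1$ there is a strongly closed $M_n\subset2^\omega\times Z_1^n$ whose sections are exactly the strongly closed subsets of $Z_1^n$ with non-negative heights. To get it, intersect a universal closed set \cite[Theorem 22.3]{kec} with the set of points of non-negative height. Then $M_n\in\mathcal A$. Every member of $\mathcal A$ with non-negative heights is isomorphic to a \emph{weakly} closed subset of the topological sum $M=\bigoplus M_n$. Choose $o\in M$ of height $0$, and let
$$Z=\big(\mathbb Q\cap(0,\infty)\big)\times\{x\in M^\omega:x_i=o\text{ for all but finitely many }i\}.$$
Give $Z$ the product topology and the height $q+\sum_i\varphi(x_i)$, where $\varphi$ is the height of $M$. This height is lsc.

We check that $Z$ is $\mathcal A$-absorbing. Any closed set on which $q$ is constant is thin, since $q$ can be decreased slightly. The countably many sets
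$$\{q\}\times M_{n_0}\times\cdots\times M_{n_k}\times\{o\}^\omega$$
are closed, belong to $\mathcal A$, and cover $Z$. Also $\mu(Z)=0$. This proves (A1). For (A2), choose $z\in U$ of height $t<\mu(A)$. For large $i$, the coordinate $x_i$ of $z$ equals $o$ and can be changed arbitrarily without leaving $U$. Let this coordinate range over a closed subset of $M$ which is isomorphic to $A$ with its heights lowered by $t$. We obtain a thin copy of $A$ in $U$.

Let $\mathfrak S$ be $Z$ with the strong topology. The sets displayed above are C-sets of $\mathfrak S$, so $\mathfrak S\in\mathcal K$.

Now let $Y\in\mathcal K$ be non-empty. It is homeomorphic to a strongly closed subset of $Z_0$. After adding a constant to the height, we get $A_Y\in\mathcal A$ with $\mu(A_Y)=0$ whose strong topology is that of $Y$. The product $Z\times A_Y$ is also $\mathcal A$-absorbing. For (A1), multiply the thin sets covering $Z$ by $A_Y$. For (A2), choose $(z,y)\in U$ of height less than $\mu(A)$, and a clopen $V\ni z$ with $V\times\{y\}\subset U$. Then apply (A2) in $Z$ to $V$ and to $A$ lowered by the height of $y$.

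By Lemma \ref{unique}, $Z\times A_Y$ is isomorphic to $Z$. Hence $\mathfrak S\times Y\simeq\mathfrak S$.
\end{proof}

\begin{uc}\label{classes}
The class of almost zero-dimensional $F_{\sigma\delta}$-spaces has a stable element. More generally, so does the class of almost zero-dimensional spaces in $\boldsymbol\Gamma$, where $\boldsymbol\Gamma$ is $\boldsymbol\Pi^0_\xi$ or $\boldsymbol\Sigma^0_\xi$ with $3\le\xi<\omega_1$, or $\boldsymbol\Sigma^1_n$ or $\boldsymbol\Pi^1_n$ with $n\ge1$.
\end{uc}

\begin{proof}
These classes contain $2^\omega$ and are closed under closed subspaces and finite products. Suppose that $X=\bigcup X_n$, where each $X_n$ is closed in $X$ and belongs to $\boldsymbol\Gamma$. Then $X\in\boldsymbol\Gamma$. This is immediate unless $\boldsymbol\Gamma=\boldsymbol\Pi^0_\xi$, and in that case it follows from the identity
$$X=\bigcup_n\overline{X_n}\ \setminus\ \bigcup_n\big(\overline{X_n}\setminus X_n\big)$$
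in a completion of $X$. Finally, there is a $\boldsymbol\Gamma$-subset of $2^\omega\times\mathfrak E_{\mathrm c}$ whose sections include all $\boldsymbol\Gamma$-subsets of $\mathfrak E_{\mathrm c}$ \cite[Sections 22 and 37]{kec}. It is almost zero-dimensional, and it contains a closed copy of every almost zero-dimensional space in $\boldsymbol\Gamma$. So Theorem \ref{stable} applies.
\end{proof}

\begin{ur}
The stable $F_{\sigma\delta}$-space is unique, since any two stable elements of a class are homeomorphic to their product. It contains a closed copy of $\T$, whereas $\mathfrak E$ does not. By Theorem \ref{main}, it and $\mathfrak E$ have the same factors apart from those which contain a closed copy of $\T$.
\end{ur}

\end{document}
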